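\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\meas}{\mathfrak m}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title{A direct proof of the sphere theorem for $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

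\begin{document}

\begin{abstract}
We give a direct proof of Honda-Mondello's theorem that an $\RCD(n-1,n)$ space of almost maximal radius is homeomorphic to $\s^n$. It uses no structure theory of $\RCD$ spaces, no theory of non-collapsed spaces, and no Reifenberg or transformation theorem. The main new step is a short inequality for the entropy of the heat kernel.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Colding \cite{Colding} says that a closed Riemannian $n$-manifold with Ricci curvature at least $n-1$ is a topological sphere as soon as its \textit{radius}
\[
\rad(X,d)=\inf_{x\in X}\sup_{y\in X}d(x,y)
\]
is close enough to the maximal value $\pi$. Honda and Mondello \cite{HM} extended this to $\RCD(n-1,n)$ spaces. These may be singular, and their reference measure is not assumed to be related to the Hausdorff measure $\cH^n$. The purpose of this note is to prove their theorem directly from the basic comparison, heat flow and convergence theory.

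Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on such a space $(X,d,\meas)$. By an \textit{eigenmap} we mean a map $F=(\varphi_1,\dots,\varphi_{n+1}):X\to\R^{n+1}$ with
\[
\Delta\varphi_j=-\lambda_j\varphi_j,\qquad \frac1{\meas(X)}\int_X\varphi_j\varphi_k\dm=\frac{\delta_{jk}}{n+1}.
\]

\begin{thmA}[Topological sphere theorem, radius]\label{thm:main}
For each integer $n\ge2$ there is $\epsilon_n>0$ with the following property. Every $\RCD(n-1,n)$ space $(X,d,\meas)$ with $\rad(X,d)\ge\pi-\epsilon_n$ is homeomorphic to $\s^n$. More precisely, any eigenmap $F$ vanishes nowhere, and $F/|F|:X\to\s^n$ is a homeomorphism.
\end{thmA}

\begin{corA}[Topological sphere theorem, eigenvalues]\label{cor:eigen}
After decreasing $\epsilon_n$, the same conclusion holds for every $\RCD(n-1,n)$ space with $\lambda_{n+1}\le n+\epsilon_n$.
\end{corA}

The existence of a homeomorphism is Theorem A and Corollary B of \cite{HM}; see also the independent work of Kapovitch-Mondino \cite{KM}. The map $F/|F|$ was studied by Petersen \cite{Petersen}. It was shown to be a homeomorphism by Wang-Zhao \cite{WZ} for manifolds and by Honda-Peng \cite{HP} for $\RCD$ spaces. Thus only the proof is new here.

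The argument of \cite{HM} first reduces to a sequence of spaces converging to the round sphere, and then combines four substantial ingredients:
\begin{enumerate}
\item[(a)] the existence and lower semicontinuity of the essential dimension \cite{BS,Kita}, which rest on the structure theory of \cite{MN};
\item[(b)] Honda's theorem that $\meas$ is a multiple of $\cH^n$ when this dimension is $n$ \cite{Honda} (see also \cite{BGHZ}), whose proof uses Hessians and the short time asymptotics of the heat kernel embedding;
\item[(c)] volume convergence and volume almost rigidity for non-collapsed spaces \cite{DPG};
\item[(d)] the intrinsic Reifenberg theorem \cite{CC}.
\end{enumerate}
The later proof in \cite{HP} keeps (a), (b) and (c). It obtains injectivity from a version of the transformation theorem of Cheeger-Jiang-Naber \cite{CJN}, and surjectivity from invariance of domain.

We make the same reduction but use none of these results. In place of (a), (b) and (c) we study the Nash entropy $\cN_t(x)$ of the heat kernel with pole $x$. One application of the Bakry-Ledoux gradient estimate gives
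\begin{equation}\label{eq:key}
\partial_t\cN_t+|\nabla(\cN_t+P_t\varphi)|^2\le P_t|\nabla\varphi|^2
\end{equation}
for every Lipschitz function $\varphi$, where $P_t$ is the heat flow. Choosing $\varphi$ to be an eigenfunction shows that $\lim_{t\to0}\cN_t$ is almost everywhere a constant. This constant bounds volumes from above at all points and scales. Near the sphere a single test function shows that the constant is almost zero, and it follows that all blow-ups are Euclidean.

In place of (d) we observe that a nonzero linear combination of $\varphi_1,\dots,\varphi_{n+1}$ always blows up to a nonzero affine function on $\R^n$. Such a function cannot vanish at all vertices of a simplex, which gives injectivity. It cannot have a maximum, which gives surjectivity.

Several of the ideas have earlier sources. The monotonicity of $\cN_t$ in $t$ goes back to Ni \cite{Ni} (see \cite{KL} for entropy monotonicity on $\RCD$ spaces), and its dependence on the pole was estimated by Bamler \cite{Bamler}. Testing a short time limit of the heat kernel against eigenfunctions is an idea of \cite{Honda}. Ren \cite{Ren} recently related the heat entropy to the volume density, using Hessians and the essential dimension. Our passage from entropy to volume is a variant of Kitabeppu's proof of Shannon's inequality \cite{KitaShannon}. The growth estimate of Lemma \ref{lem:growth} is a scalar counterpart of the transformation theorem, and its proof follows Simon's scaling method \cite{Simon}. We have not found \eqref{eq:key}, or this use of it, in the literature.

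Section \ref{sec:pre} states the results we quote and treats two equality cases. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:eigen}.

\section{Preliminary}\label{sec:pre}

From now on $n\ge2$ is an integer, and all reference measures have full support.

\subsection{General $\RCD$ space}
We use the definition of $\RCD(K,N)$ spaces given in \cite[Sec.~1]{HM}; see \cite{EKS,CM} for its equivalent forms. These spaces are proper and geodesic, and an $\RCD(n-1,n)$ space is $\RCD(0,n)$ after any rescaling of its distance and measure. We write $\Gamma$ for the carr\'e du champ, $|\nabla f|^2=\Gamma(f,f)$, and $\Lip f(x)$ for the local Lipschitz constant. For Lipschitz $f$ one has $|\nabla f|\le\Lip f$ a.e. The definition includes the Sobolev-to-Lipschitz property and the Bochner inequality
\begin{equation}\label{eq:bochner}
\frac12\int_X|\nabla f|^2\Delta\psi\dm\ge\int_X\psi\Big(\frac{(\Delta f)^2}{N}+\Gamma(f,\Delta f)+K|\nabla f|^2\Big)\dm,
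\end{equation}
for $f,\psi\in D(\Delta)$ with $\Delta f\in H^{1,2}$, $\psi\ge0$ and $\psi,\Delta\psi\in L^\infty$.

We abbreviate (pointed) measured Gromov-Hausdorff to (p)mGH. The first two statements below are cases of the Bonnet-Myers, Bishop-Gromov and Brunn-Minkowski inequalities \cite{Sturm}. For the third see \cite{EKS,GMS}.

\begin{theorem}[Comparison and compactness]\label{thm:comp}\leavevmode
\begin{enumerate}
\item An $\RCD(n-1,n)$ space has diameter at most $\pi$. If $\meas(X)=\cH^n(\s^n)$, then $\meas(B_r(x))$ is at least the volume of a ball of radius $r$ in $\s^n$.
\item In an $\RCD(0,n)$ space, the set of midpoints between a point $x$ and the points of a compact set $A$ has measure at least $2^{-n}\meas(A)$.
\item A sequence of pointed $\RCD(K,n)$ spaces with $\meas_i(B_1(x_i))$ bounded away from $0$ and $\infty$ has a subsequence pmGH converging to an $\RCD(K,n)$ space.
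\end{enumerate}
\end{theorem}

The next theorem combines the gradient estimate for the Poisson equation \cite[Thm.~3.1]{Jiang} with the stability results \cite[Thm.~7.8]{GMS} and \cite[Thm.~4.4]{AH}. The elementary bounds on eigenfunctions can be found in the appendix of \cite{AHPT}.

\begin{theorem}[Convergence of functions]\label{thm:conv}\leavevmode
\begin{enumerate}
\item Suppose that $\RCD(n-1,n)$ spaces mGH converge, and fix $k$. Then $\lambda_k$ converges to the $k$-th eigenvalue of the limit, understood as $\infty$ for a point. If it is finite, orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$ are uniformly bounded and uniformly Lipschitz, and along a subsequence they converge uniformly to orthonormal eigenfunctions of the limit.
\item Suppose that compact pointed $\RCD(0,n)$ spaces $(Y_i,y_i)$ pmGH converge to $(\R^n,0)$ with Lebesgue measure. Let $g_i\in D(\Delta)$ be continuous, with $\|\Delta g_i\|_\infty\to0$ and $\sup_i\sup_{B_R(y_i)}|g_i|<\infty$ for each $R$. Then a subsequence of $g_i$ converges locally uniformly to a harmonic function on $\R^n$.
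\end{enumerate}
\end{theorem}

\subsection{Heat flow}
Let $(X,d,\meas)$ be a compact $\RCD(0,n)$ space which is not a point. Its heat kernel $p_t(x,y)$ is symmetric, strictly positive and Lipschitz on $X\times X$, and $p_t(x,\cdot)$ is a probability density. Both $p_t$ and $\partial_tp_t=\Delta_yp_t$ are jointly continuous for $t>0$, and $L^2(X,\meas)$ has an orthonormal basis of Lipschitz eigenfunctions (see \cite{JLZ} and the appendix of \cite{AHPT}). For bounded $f$ we always use the continuous representatives
\[
P_tf(x)=\int_Xf\,p_t(x,\cdot)\dm,\qquad \Delta P_tf(x)=\int_Xf\,\partial_tp_t(x,\cdot)\dm.
\]
The entropy and the Fisher information of a positive Lipschitz probability density $\rho$ are
\[
H(\rho)=-\int_X\rho\log\rho\dm,\qquad I(\rho)=\int_X\frac{|\nabla\rho|^2}{\rho}\dm.
\]
We write $W_2$ for the quadratic Wasserstein distance.

\begin{theorem}[Heat flow estimates]\label{thm:heat}
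On such a space the following hold.
\begin{enumerate}
\item $\int_Xd(x,\cdot)^2p_t(x,\cdot)\dm\le2nt$ and $\int_Xd(x,\cdot)^4p_t(x,\cdot)\dm\le C(n)t^2$.
\item \textup{(Bakry-Ledoux estimate)} For Lipschitz $f$, at every point,
\[
(\Lip P_tf)^2+\frac{2t}n(\Delta P_tf)^2\le P_t|\nabla f|^2.
\]
\item \textup{(HWI inequality)} For positive Lipschitz probability densities $\rho_0,\rho_1$,
\[
e^{H(\rho_1)/n}\le e^{H(\rho_0)/n}\Big(1+\frac1nW_2(\rho_0\meas,\rho_1\meas)\sqrt{I(\rho_0)}\Big).
\]
\end{enumerate}
\end{theorem}

The second moment bound is a limiting case of \cite[Thm.~3]{EKS}, and the fourth moment bound follows from the Gaussian upper bound \cite{JLZ}. Statement (3) is in \cite[Sec.~3.4]{EKS}. Statement (2) is \cite[Thm.~4]{EKS}, where it appears almost everywhere and with $|\nabla P_tf|$ in place of $\Lip P_tf$.

To get the pointwise form, suppose that $u$ is Lipschitz and $|\nabla u|\le g$ a.e., with $g$ continuous. For $L>g(x)$ and small $r$, truncate $u-u(x)$ between $\pm L(r-d(x,\cdot))^+$. The result is $L$-Lipschitz by the Sobolev-to-Lipschitz property, and it equals $u-u(x)$ near $x$. Hence $\Lip u(x)\le g(x)$.

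\subsection{Rigidity for nonnegatively Ricci curved $\RCD$ spaces}
We need the splitting theorem of Gigli \cite{Gigli} and two theorems of Ketterer \cite{Ket1,Ket2}. The last statement below is used only for Corollary \ref{cor:eigen}.

\begin{theorem}[Splitting, cones and eigenvalues]\label{thm:rigid}\leavevmode
\begin{enumerate}
\item An $\RCD(0,N)$ space containing a line is isomorphic to $\R\times Z$, where $Z$ is $\RCD(0,N-1)$ if $N\ge2$ and is a point otherwise.
\item The Euclidean cone over an $\RCD(n-1,n)$ space, with the measure $r^ndr\otimes\meas$, is $\RCD(0,n+1)$.
\item An $\RCD(n-1,n)$ space with $\lambda_{n+1}\le n$ is isometric to $\s^n$.
\end{enumerate}
\end{theorem}

The following equality cases are well known. Here $\omega_n$ is the volume of the Euclidean unit ball.

\begin{cor}\label{cor:rigid}\leavevmode
\begin{enumerate}
\item An $\RCD(n-1,n)$ space of radius $\pi$ is $\s^n$ with a multiple of $\cH^n$.
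\item An $\RCD(0,n)$ space with $\meas(B_r(y))=\omega_nr^n$ for all $y$ and $r$ is $\R^n$ with Lebesgue measure.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that every point of an $\RCD(0,N)$ space $Y$ lies on a line through a fixed point $o$. Split $Y=\R^k\times Z$, where $Z$ contains no line. A line in $Y$ projects to a line or a point in $Z$, so $Z$ is a point. Thus $Y=\R^k$ with a multiple of Lebesgue measure, and $k$ is determined by the volume growth.

For (1), apply this to the cone, with $o$ its vertex. Each ray from $o$ extends to a line, since each point of the base has a point at distance $\pi$. So the cone is $\R^{n+1}$ and the base is its unit sphere.

For (2), the midpoints between $x$ and the points of $\overline B_{2r}(x)$ form a closed subset of $\overline B_r(x)$. It has full measure by Theorem \ref{thm:comp}(2), so it contains $B_r(x)$. Hence every minimizing segment extends beyond either endpoint to one of twice the length. Extending at the two ends alternately gives a line.
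\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{A Bishop inequality from the Nash entropy}
In this subsection $(X,d,\meas)$ is any compact $\RCD(0,n)$ space which is not a point. Put $H_t(x)=H(p_t(x,\cdot))$ and $I_t(x)=I(p_t(x,\cdot))$. The \textit{Nash entropy} and the \textit{Gaussian volume ratio} are
\[
\cN_t(x)=H_t(x)-\frac n2\log(4\pi et),\qquad
\theta_t(x)=(4\pi t)^{-n/2}\int_Xe^{-d(x,\cdot)^2/4t}\dm.
\]
On $\R^n$ they would be $0$ and $1$. The function $\cN_t(x)$ is Lipschitz in $x$ and has a jointly continuous time derivative. Integration by parts gives
\begin{equation}\label{eq:dt}
\partial_t\cN_t=I_t-\frac n{2t}.
\end{equation}
Fix $x$ and $t$, and put $\ell=-\log p_t(x,\cdot)$. For Lipschitz $f$, integration by parts also gives $\Delta P_tf(x)=P_t\Gamma(f,\ell)(x)$. Therefore, at the point $x$,
\begin{equation}\label{eq:square}
P_t|\nabla(f-\ell)|^2=P_t|\nabla f|^2-2\Delta P_tf+I_t.
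\end{equation}

\begin{lemma}[Entropy inequality]\label{lem:key}
For every Lipschitz function $\varphi$ and every $t>0$,
\[
\partial_t\cN_t+\big(\Lip(\cN_t+P_t\varphi)\big)^2\le P_t|\nabla\varphi|^2\quad\text{on }X.
\]
In particular \eqref{eq:key} holds almost everywhere, and $\partial_t\cN_t\le0$ everywhere.
\end{lemma}

\begin{proof}
Fix $x$, take $\ell$ as above, and write $\rho_z=p_t(z,\cdot)$. By Jensen's inequality and $\log s\le s-1$,
\[
0\le P_t\ell(z)-H_t(z)=\int_X\rho_z\log\frac{\rho_z}{\rho_x}\dm\le\int_X\frac{(\rho_z-\rho_x)^2}{\rho_x}\dm=O\big(d(x,z)^2\big).
\]
So for $f=\ell+\varphi$, the functions $P_tf$ and $\cN_t+P_t\varphi$ have the same local Lipschitz constant at $x$. Put $a=\Delta P_tf(x)$. By Theorem \ref{thm:heat}(2) and \eqref{eq:square}, at $x$ we have
\begin{align*}
(\Lip P_tf)^2\le P_t|\nabla f|^2-\frac{2t}na^2
&=P_t|\nabla\varphi|^2-I_t+2a-\frac{2t}na^2\\
&\le P_t|\nabla\varphi|^2-I_t+\frac n{2t}.
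\end{align*}
Now use \eqref{eq:dt}.
\end{proof}

\begin{proposition}[The short time entropy is constant]\label{prop:const}
There is $\kappa\in(-\infty,\infty]$ such that $\cN_t\uparrow\kappa$ almost everywhere as $t\downarrow0$. Moreover $\cN_t(x)\le\kappa$ for all $x$ and $t$.
\end{proposition}

\begin{proof}
As $t\downarrow0$, the positive functions $h_t=e^{-\cN_t}$ decrease to a bounded function $h_0\ge0$. Let $\Delta\varphi=-\lambda\varphi$ with $\lambda>0$. The function $R_t=P_t|\nabla\varphi|^2-|\nabla P_t\varphi|^2$ is nonnegative by Theorem \ref{thm:heat}(2), and
\[
\int_XR_t\dm=(1-e^{-2\lambda t})\int_X|\nabla\varphi|^2\dm.
\]
Hence there is $L>0$ with $\int_Xh_tR_t\dm\le Lt$ for all $t\le1$. Applying \eqref{eq:key} to $s\varphi$, where $s\in\R$, and discarding $|\nabla\cN_t|^2$ gives
\[
2se^{-\lambda t}\,\Gamma(\cN_t,\varphi)\le-\partial_t\cN_t+s^2R_t.
\]
Multiply by $h_t$ and integrate. Since $h_t\Gamma(\cN_t,\varphi)=-\Gamma(h_t,\varphi)$, we get
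\[
-2s\,b(t)\le\frac d{dt}\int_Xh_t\dm+Ls^2t,\qquad\text{where } b(t)=\lambda e^{-\lambda t}\int_Xh_t\varphi\dm.
\]
Choose $s=-b(t)/(Lt)$ and integrate in time:
\[
\int_0^1\frac{b(t)^2}{Lt}\,dt\le\int_Xh_1\dm<\infty.
\]
The limit $b(0^+)=\lambda\int_Xh_0\varphi\dm$ must therefore vanish. Thus $h_0$ is orthogonal to all nonconstant eigenfunctions, so it is almost everywhere a constant $e^{-\kappa}$. The inequality $\cN_t\le\kappa$ holds almost everywhere by monotonicity, and then everywhere by continuity.
\end{proof}

\begin{proposition}[Bishop inequality]\label{prop:bishop}
For all $x$ and $t$ we have $\cN_t(x)\le\log\theta_t(x)\le\kappa$.
\end{proposition}

\begin{proof}
Consider the probability density $\rho=\theta_t(x)^{-1}(4\pi t)^{-n/2}e^{-d(x,\cdot)^2/4t}$. Jensen's inequality and Theorem \ref{thm:heat}(1) give
\[
H_t(x)\le-\int_Xp_t(x,\cdot)\log\rho\dm\le\log\theta_t(x)+\frac n2\log(4\pi t)+\frac n2,
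\]
which is the first inequality.

For the second we may assume $\kappa<\infty$. Define $u>0$ by $\int_Xd(x,\cdot)^2\rho\dm=2ntu$. We know that $H_s\le\kappa+\frac n2\log(4\pi es)$ and $I_s\le n/2s$. So Theorem \ref{thm:heat}(3) gives
\[
e^{H(\rho)/n}\le e^{\kappa/n}\sqrt{4\pi e}\,\Big(\sqrt s+\frac{W_2(p_s(x,\cdot)\meas,\rho\meas)}{\sqrt{2n}}\Big).
\]
As $s\to0$, the Wasserstein distance tends to $W_2(\delta_x,\rho\meas)=\sqrt{2ntu}$. Hence
\[
\log\theta_t(x)+\frac n2\log(4\pi t)+\frac n2u=H(\rho)\le\kappa+\frac n2\log(4\pi etu).
\]
The claim follows because $1+\log u\le u$.
\end{proof}

\subsection{Spaces converging to the sphere}
In this subsection we fix $\RCD(n-1,n)$ spaces $(X_i,d_i,\meas_i)$ with $\meas_i(X_i)=\cH^n(\s^n)$, and eigenmaps $F_i$, such that
\begin{equation}\label{eq:setting}
(X_i,d_i,\meas_i)\stackrel{mGH}{\longrightarrow}(\s^n,d_{\s^n},\cH^n),\qquad F_i\to\iota\ \text{ uniformly},
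\end{equation}
where $\iota:\s^n\to\R^{n+1}$ is the inclusion. The index $i$ is always taken sufficiently large, and $C$ denotes positive constants independent of $i$. By Theorem \ref{thm:conv}(1), the eigenvalues $\lambda_1,\dots,\lambda_{n+1}$ of $X_i$ tend to $n$, and every function $f=\langle v,F_i\rangle$ with $v\in\R^{n+1}$ satisfies
\begin{equation}\label{eq:norms}
\|f\|_\infty+\|\Lip f\|_\infty+\|\Delta f\|_\infty\le C|v|,\qquad |v|\le C\|f\|_\infty.
\end{equation}
Let $\kappa_i$ be the constant of Proposition \ref{prop:const} for $X_i$. To estimate it we bound the Fisher information from below with a quadratic test function, as in the Cram\'er-Rao inequality.

\begin{proposition}\label{prop:small}
We have $\limsup_{i\to\infty}\kappa_i\le0$.
\end{proposition}

\begin{proof}
We omit the index $i$ from the spaces and the maps. Consider the bounded matrix valued functions
\[
G=\big(\Gamma(\varphi_j,\varphi_k)\big)_{j,k},\qquad M=G+F\otimes F,
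\]
with Borel representatives chosen so that $G\ge0$ everywhere. On the round sphere $M=\Id$.

\smallskip
\textit{Step 1: $M$ is close to $\Id$ in $H^{1,2}$.} This is the usual Bochner computation for eigenvalue pinching. Let $|v|=1$, $f=\langle v,F\rangle$ and $w=\langle Mv,v\rangle=|\nabla f|^2+f^2$. Adding $\frac12\Delta f^2=f\Delta f+|\nabla f|^2$ to \eqref{eq:bochner} gives
\[
\frac12\int_Xw\Delta\psi\dm\ge\int_X\psi\Big(\frac{\Delta f}n(\Delta f+nf)+\Gamma(f,\Delta f+nf)\Big)\dm\ge-\eta_i\int_X\psi\dm,
\]
where $\eta_i=C\max_{1\le j\le n+1}|\lambda_j-n|\to0$. The choice $\psi=P_{2s}w$ yields $\int_X|\nabla P_sw|^2\dm\le C\eta_i$. Letting $s\to0$ and polarizing in $v$, we see that the entries of $M$ belong to $H^{1,2}$ and that $\int_X|\nabla M_{jk}|^2\dm\le C\eta_i$.

The mean of $M_{jk}$ is $\delta_{jk}(\lambda_j+1)/(n+1)$. Since $\lambda_1\to n$, the Poincar\'e inequality gives $\|M-\Id\|_{L^2}\to0$. In particular the set $E=\{M\ge\frac12\Id\}$ has measure at least $\meas(X)/2$.

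Now put
\[
D_x(y)=|M(y)-M(x)|+d(x,y),\qquad\beta_t(x)=\big(P_t(D_x^2)(x)\big)^{1/2}.
\]
For $g\in H^{1,2}$ the spectral theorem gives
\[
\iint(g(y)-g(x))^2p_t(x,y)\dm(y)\dm(x)=2\int_Xg(g-P_tg)\dm\le2t\int_X|\nabla g|^2\dm.
\]
We apply this to the entries of $M$. With Theorem \ref{thm:heat}(1) and the Cauchy-Schwarz inequality we obtain
\begin{equation}\label{eq:beta}
\int_X\beta_t\dm\le C\sqrt t.
\end{equation}

\smallskip
\textit{Step 2: the test function.} Fix $x\in E$ and put
\[
A=M(x)^{-1},\qquad U=F-F(x),\qquad q=\langle AU,U\rangle,\qquad k=\tr(AG(x)).
\]
Since $F(x)\otimes F(x)\le M(x)$, we have $\langle AF(x),F(x)\rangle\le1$. Hence
\[
k=n+1-\langle AF(x),F(x)\rangle\ge n.
\]
We also have $|A|\le C$, $|U|\le Cd(x,\cdot)$ and $|G-G(x)|\le CD_x$. The Leibniz rule gives
\[
\Delta q=2\tr(AG)+2\langle AU,\Delta F\rangle,\qquad|\nabla q|^2=4\langle GAU,AU\rangle\le4\langle MAU,AU\rangle.
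\]
Comparing $G$ and $M$ with their values at $x$, we find that almost everywhere
\[
|\Delta q-2k|\le CD_x,\qquad|\nabla q|^2\le4q+CD_x\,d(x,\cdot)^2.
\]
Since $q(x)=0$, we have $P_tq(x)=\int_0^tP_s\Delta q(x)\,ds$. By the Cauchy-Schwarz inequality and the fourth moment bound, it follows that at $x$
\[
\Delta P_tq\ge2k-C\beta_t,\qquad P_t|\nabla q|^2\le8kt+C\int_0^t\beta_s\,ds+Ct\beta_t.
\]
Take $f=q/4t$ in \eqref{eq:square}, whose left side is nonnegative. At $x$ this gives
\begin{equation}\label{eq:fisher}
I_t\ge\frac{\Delta P_tq}{2t}-\frac{P_t|\nabla q|^2}{16t^2}\ge\frac k{2t}-\frac{C\beta_t}t-\frac C{t^2}\int_0^t\beta_s\,ds.
\end{equation}

\smallskip
\textit{Step 3: integration.} Since $k\ge n$, the relations \eqref{eq:dt}, \eqref{eq:beta} and \eqref{eq:fisher} give $\int_E(-\partial_t\cN_t)\dm\le Ct^{-1/2}$. Integrating over $(0,\tau)$ and using Proposition \ref{prop:const}, we get $\int_E(\kappa_i-\cN_\tau)\dm\le C\sqrt\tau$. By Proposition \ref{prop:bishop},
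\[
\kappa_i\le\max_{X_i}\log\theta_\tau+C\sqrt\tau.
\]
For fixed $\tau$, mGH convergence implies that $\max_{X_i}\theta_\tau$ tends to the value of $\theta_\tau$ on $\s^n$. This value is at most $1$ because $\sin r\le r$. Let $i\to\infty$ and then $\tau\to0$.
\end{proof}

For points $x_i\in X_i$ and scales $r_i\to0$, the \textit{blow-ups at $(x_i,r_i)$} are the pointed $\RCD(0,n)$ spaces $(X_i,r_i^{-1}d_i,r_i^{-n}\meas_i,x_i)$. Their Laplacians are $r_i^2\Delta$.

\begin{cor}[Blow-ups are Euclidean]\label{cor:flat}
Every sequence of blow-ups has a subsequence pmGH converging to $(\R^n,0)$ with Lebesgue measure.
\end{cor}

\begin{proof}
The measures of the rescaled unit balls are bounded below by Theorem \ref{thm:comp}(1), and above because $\theta_{r_i^2}\le e^{\kappa_i}$. So a subsequence converges to an $\RCD(0,n)$ space $(Y,d,\meas)$. The same two bounds and Proposition \ref{prop:small} give, for all $y\in Y$ and $r>0$,
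\[
\meas(B_r(y))\ge\omega_nr^n,\qquad
\int_0^\infty\frac s2e^{-s^2/4}\meas(B_s(y))\,ds=\int_Ye^{-d(y,\cdot)^2/4}\dm\le(4\pi)^{n/2}.
\]
Both are equalities on $\R^n$. Hence $\meas(B_r(y))=\omega_nr^n$ for almost every $r$, and by monotonicity for every $r$. Now apply Corollary \ref{cor:rigid}(2).
\end{proof}

We turn to the topological part. Recall that by Liouville's theorem a harmonic function on $\R^n$ bounded by $C(1+|z|)^{3/2}$ is affine.

\begin{lemma}[Growth of eigenfunctions]\label{lem:growth}
There is $C$ such that for all large $i$, all $f=\langle v,F_i\rangle$, all $x\in X_i$ and all $r>0$,
\[
|f|\le C\max\Big\{1,\frac{d_i(x,\cdot)}r\Big\}^{3/2}\sup_{B_r(x)}|f|\quad\text{on }X_i.
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $x_i$, $r_i$ and $f_i=\langle v_i,F_i\rangle$ with
\[
\max_{X_i}\frac{|f_i|}{\max\{r_i,d_i(x_i,\cdot)\}^{3/2}}=1,\qquad\delta_i:=r_i^{-3/2}\sup_{B_{r_i}(x_i)}|f_i|\to0.
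\]
Let $y_i$ attain the maximum and put $s_i=d_i(x_i,y_i)$. Once $\delta_i<1$ we have $r_i\le s_i\le\pi$, and so $\|f_i\|_\infty\le\pi^{3/2}$. The functions $g_i=s_i^{-3/2}f_i$ satisfy
\begin{equation}\label{eq:g}
|g_i(y_i)|=1,\qquad|g_i|\le\max\big\{\delta_i,\,(d_i(x_i,\cdot)/s_i)^{3/2}\big\}.
\end{equation}
We may assume that $s_i$ converges, and we pass to further subsequences as needed.

If $\lim s_i>0$, then by \eqref{eq:setting} and \eqref{eq:norms} the $g_i$ converge uniformly to the restriction $g$ of a linear function to $\s^n$. If $s_i\to0$, then $\|s_i^2\Delta g_i\|_\infty\le Cs_i^{1/2}\to0$. In this case Corollary \ref{cor:flat}, Theorem \ref{thm:conv}(2) and Liouville's theorem show that, on the blow-ups at $(x_i,s_i)$, the $g_i$ converge locally uniformly to an affine function $g$ on $\R^n$.

In both cases \eqref{eq:g} shows that $g$ and its differential vanish at the limit of the points $x_i$. Thus $g=0$, which contradicts $|g_i(y_i)|=1$.
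\end{proof}

\begin{cor}[Affine blow-ups]\label{cor:affine}
Let $x_i\in X_i$, $r_i\to0$ and $|v_i|=1$. Put $f_i=\langle v_i,F_i\rangle$ and $\sigma_i=\sup_{B_{r_i}(x_i)}|f_i|$. Then $\sigma_i\ge r_i^{3/2}/C$. On the blow-ups at $(x_i,r_i)$, a subsequence of $f_i/\sigma_i$ converges locally uniformly to a nonzero affine function on $\R^n$.
\end{cor}

\begin{proof}
Lemma \ref{lem:growth} and \eqref{eq:norms} give the bound on $\sigma_i$, and hence $\|r_i^2\Delta f_i/\sigma_i\|_\infty\le Cr_i^{1/2}$. The lemma also bounds $|f_i|/\sigma_i$ by $CR^{3/2}$ on the rescaled ball of radius $R\ge1$. As before, a subsequence converges to an affine function. Its absolute value has supremum $1$ on the unit ball.
\end{proof}

\begin{theorem}[The eigenmap gives a homeomorphism]\label{thm:homeo}
For all large $i$, the map $\Phi_i=F_i/|F_i|:X_i\to\s^n$ is a homeomorphism.
\end{theorem}

\begin{proof}
By \eqref{eq:setting}, the maps $\Phi_i$ are well defined and Lipschitz, and they converge uniformly to the identity of $\s^n$. Since $X_i$ is compact, it suffices to prove that $\Phi_i$ is bijective.

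\smallskip
\textit{Injectivity.} Suppose that $\Phi_i(x_i)=\Phi_i(y_i)$ with $x_i\ne y_i$ along a subsequence. Then $r_i=d_i(x_i,y_i)\to0$. We may assume that the blow-ups at $(x_i,r_i)$ converge to $\R^n$ and that $y_i$ converges to a unit vector $e_1$. Complete it to a basis $e_1,\dots,e_n$, and choose points $z_i^j\in X_i$ converging to $e_j$ for $2\le j\le n$.

Take a unit vector $v_i\in\R^{n+1}$ orthogonal to the $n$ vectors
\[
F_i(x_i),\ F_i(z_i^2),\ \dots,\ F_i(z_i^n).
\]
It is also orthogonal to $F_i(y_i)$, which is a multiple of $F_i(x_i)$. Corollary \ref{cor:affine} then produces a nonzero affine function vanishing at $0,e_1,\dots,e_n$. This is impossible.

\smallskip
\textit{Surjectivity.} Suppose that $\zeta_i\in\s^n\setminus\Phi_i(X_i)$ along a subsequence. Let $x_i$ maximize $\langle\zeta_i,\Phi_i\rangle$ and put $\xi_i=\Phi_i(x_i)$. Then $\xi_i\ne\zeta_i$, and $\xi_i\ne-\zeta_i$ because $\Phi_i$ is not constant. So $w_i=\zeta_i-\langle\zeta_i,\xi_i\rangle\xi_i$ is nonzero, and on $X_i$ we have
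\[
\langle w_i,\Phi_i\rangle\le\langle\zeta_i,\xi_i\rangle\big(1-\langle\xi_i,\Phi_i\rangle\big)\le\frac12|\Phi_i-\xi_i|^2.
\]
Thus $f_i=\langle w_i/|w_i|,F_i\rangle$ satisfies $f_i(x_i)=0$ and $f_i\le L_i\,d_i(x_i,\cdot)^2$ for some finite $L_i>0$. Choose $r_i\to0$ so small that $L_ir_i^{1/2}\to0$. With $\sigma_i$ as in Corollary \ref{cor:affine},
\[
\frac{f_i}{\sigma_i}\le CL_ir_i^{1/2}\Big(\frac{d_i(x_i,\cdot)}{r_i}\Big)^2.
\]
The corollary now produces a nonzero affine function which is nonpositive and vanishes at the origin. This is also impossible.
\end{proof}

\subsection{The sphere theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If no such $\epsilon_n$ exists, there are $\RCD(n-1,n)$ spaces $(X_i,d_i,\meas_i)$ with $\rad(X_i,d_i)\to\pi$, and eigenmaps $F_i$ for which the conclusion fails. Multiplying $\meas_i$ by a constant affects neither the hypotheses nor $F_i$, so assume $\meas_i(X_i)=\cH^n(\s^n)$.

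By Theorem \ref{thm:comp}, a subsequence mGH converges. The radius is continuous under this convergence, so the limit is $(\s^n,d_{\s^n},\cH^n)$ by Corollary \ref{cor:rigid}(1). By Theorem \ref{thm:conv}(1), a further subsequence of $F_i$ converges uniformly to an eigenmap of $\s^n$. Up to an isometry of $\s^n$, this eigenmap is $\iota$. Thus \eqref{eq:setting} holds, and Theorem \ref{thm:homeo} contradicts the choice of $F_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
We argue as in \cite{HM}. Consider any sequence of $\RCD(n-1,n)$ spaces of unit mass with $\limsup_i\lambda_{n+1}(X_i)\le n$. By Theorems \ref{thm:conv}(1) and \ref{thm:rigid}(3), each subsequential mGH limit is isometric to $\s^n$. By compactness the radii tend to $\pi$, so Theorem \ref{thm:main} applies for all large $i$.
\end{proof}

\begin{remark}
The proof also gives the bi-H\"older regularity noted in \cite{HM}. Lemma \ref{lem:growth} and Corollary \ref{cor:affine} hold with any $\alpha\in(1,2)$ in place of $3/2$, the exponent $1/2$ in their proofs becoming $2-\alpha$. The injectivity argument then needs only $|\Phi_i(x_i)-\Phi_i(y_i)|=o(r_i^\alpha)$, since this already forces $r_i\to0$ and $\langle v_i,F_i(y_i)\rangle=o(\sigma_i)$. Hence, for some $C$ and all large $i$, both depending on $\alpha$,
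\[
C^{-1}d_i(x,y)^\alpha\le|\Phi_i(x)-\Phi_i(y)|\le Cd_i(x,y)\qquad\text{for all }x,y\in X_i.
\]
Constants close to $1$ are obtained in \cite{WZ,HP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} L. Ambrosio and S. Honda, \textit{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. \textbf{177} (2018), 1--23.

\bibitem{AHPT} L. Ambrosio, S. Honda, J. W. Portegies and D. Tewodrose, \textit{Embedding of $\RCD^*(K,N)$ spaces in $L^2$ via eigenfunctions}, J. Funct. Anal. \textbf{280} (2021), 108968.

\bibitem{Bamler} R. H. Bamler, \textit{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{BGHZ} C. Brena, N. Gigli, S. Honda and X. Zhu, \textit{Weakly non-collapsed RCD spaces are strongly non-collapsed}, J. Reine Angew. Math. \textbf{794} (2023), 215--252.

\bibitem{BS} E. Bru\`e and D. Semola, \textit{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020), 1141--1204.

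\bibitem{CM} F. Cavalletti and E. Milman, \textit{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021), 1--137.

\bibitem{CC} J. Cheeger and T. H. Colding, \textit{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, \textit{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. \textbf{193} (2021), 407--538.

\bibitem{Colding} T. H. Colding, \textit{Large manifolds with positive Ricci curvature}, Invent. Math. \textbf{124} (1996), 193--214.

\bibitem{DPG} G. De Philippis and N. Gigli, \textit{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. \textbf{5} (2018), 613--650.

\bibitem{EKS} M. Erbar, K. Kuwada and K.-T. Sturm, \textit{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015), 993--1071.

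\bibitem{Gigli} N. Gigli, \textit{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{GMS} N. Gigli, A. Mondino and G. Savar\'e, \textit{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. \textbf{111} (2015), 1071--1129.

\bibitem{Honda} S. Honda, \textit{New differential operator and noncollapsed RCD spaces}, Geom. Topol. \textbf{24} (2020), 2127--2148.

\bibitem{HM} S. Honda and I. Mondello, \textit{Sphere theorems for RCD and stratified spaces}, arXiv:1907.03482.

\bibitem{HP} S. Honda and Y. Peng, \textit{A note on the topological stability theorem from RCD spaces to Riemannian manifolds}, arXiv:2202.06500.

\bibitem{Jiang} R. Jiang, \textit{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. \textbf{266} (2014), 1373--1394.

\bibitem{JLZ} R. Jiang, H. Li and H. Zhang, \textit{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. \textbf{44} (2016), 601--627.

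\bibitem{KM} V. Kapovitch and A. Mondino, \textit{On the topology and the boundary of $N$-dimensional $\RCD(K,N)$ spaces}, Geom. Topol. \textbf{25} (2021), 445--495.

\bibitem{Ket1} C. Ketterer, \textit{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. \textbf{103} (2015), 1228--1275.

\bibitem{Ket2} C. Ketterer, \textit{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces \textbf{3} (2015), 278--295.

\bibitem{Kita} Y. Kitabeppu, \textit{A sufficient condition to a regular set being of positive measure on RCD spaces}, Potential Anal. \textbf{51} (2019), 179--196.

\bibitem{KitaShannon} Y. Kitabeppu, \textit{Shannon's inequality on non-collapsing RCD spaces}, arXiv:2404.06719.

\bibitem{KL} K. Kuwada and X.-D. Li, \textit{Monotonicity and rigidity of the $W$-entropy on $\RCD(0,N)$ spaces}, arXiv:1811.07228.

\bibitem{MN} A. Mondino and A. Naber, \textit{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. \textbf{21} (2019), 1809--1854.

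\bibitem{Ni} L. Ni, \textit{The entropy formula for linear heat equation}, J. Geom. Anal. \textbf{14} (2004), 87--100; addenda, 369--374.

\bibitem{Petersen} P. Petersen, \textit{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. \textbf{138} (1999), 1--21.

\bibitem{Ren} T. Ren, \textit{The regular set of Ricci limit spaces}, arXiv:2610.41449.

\bibitem{Simon} L. Simon, \textit{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{Sturm} K.-T. Sturm, \textit{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

\bibitem{WZ} B. Wang and X. Zhao, \textit{Canonical diffeomorphisms of manifolds near spheres}, arXiv:2109.14803.

\end{thebibliography}

\end{document}
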